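\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\uvec}{{\bf u}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}{\bf\Large Optimal global existence and mixing\\[1mm]
for a gently stochastic nonlinear wave equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a cubic Klein--Gordon field on the circle coupled to finitely many heat reservoirs. We determine exactly which square integrable initial fields give rise to a solution, and prove that every solution is global. In particular the system is globally well posed in $H^s$ for $1/6\le s\le 1$, with polynomial bounds, and the exponent $1/6$ cannot be lowered. At equal temperatures we also prove that the Gibbs state is mixing as soon as one coupling function is continuous and not identically zero.
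\end{abstract}

\section{Introduction}

The subject of this article is the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\phi&=\pi,\\
\partial_t\pi&=(\partial_x^2-1)\phi-\mu\phi^3-r\cdot\alpha,\\
dr&=-\big(r-\ip{\alpha}{\pi}\big)\,dt+\sqrt{2T}\,d\omega,
\end{aligned}
\end{equation}
for a real field $\phi$ and its momentum $\pi$ on the circle $\bT$ of length $2\pi$. The coupling functions $\alpha=(\alpha_1,\dots,\alpha_K)$ are real and square integrable, $r$ takes values in $\bR^K$, and $\omega$ is a standard Brownian motion in $\bR^K$. The diagonal matrix $T$ contains the temperatures $T_j>0$, and $\mu>0$.

Rey-Bellet and Thomas \cite{RT} introduced \eqref{sys} as a continuum version of the anharmonic chains of \cite{EPR}. The $r_j$ are what remains of $K$ linear heat reservoirs once these have been integrated out. If all temperatures have a common value $T$, the natural stationary state is the Gibbs measure, with formal density
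\[
\exp\Big(-\frac1{2T}\int_\bT\big(\pi^2+\phi_x^2+\phi^2+\tfrac\mu2\phi^4\big)dx-\frac{|r|^2}{2T}\Big).
\]
It is carried by fields of infinite energy, so the equations have to be solved for rough data.

For $\alpha$ of positive Sobolev regularity, \cite{RT} gives local solutions in $H^s\times H^{s-1}$ when $1/6<s<1$, global solutions when $1/3\le s<1$, and invariance of the Gibbs measure. It leaves ergodicity open. Wang and Thomas \cite{WT} later obtained a unique stationary state for a bounded nonlinearity with an ultraviolet cut-off, and Guadagni and Thomas \cite{GT} studied the nonequilibrium state in formal perturbation theory. For the deterministic cubic equation on the line, Christ, Colliander and Tao \cite{CCT} showed that $1/6$ is the threshold for \emph{local} well-posedness. We know of no global result that reaches this threshold, even when $\alpha=0$.

Our main result, Theorem \ref{main}, settles the existence problem. Data in $L^2\times H^{-1}$ have a solution on some time interval if and only if they belong to $L^3\times W^{-1,3}$, and the solution is then unique and global. For data in $H^s\times H^{s-1}$, $1/6\le s\le1$, its norm grows at most like $t^{(1-s)/s}$, plus a noise term with expectation $O(1+t)$. The temperatures are arbitrary.

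As in Bourgain's method \cite{Bo}, which \cite{RT} follows, and in \cite{BT}, we split the field into a rough part and a part of finite energy. Two changes carry the argument to the endpoint. First, the nonlinearity is divided pointwise, according to which part is larger. Second, the remaining interaction is absorbed by the flux of potential energy through characteristics. This flux is a classical tool (see \cite{LT} for its use in one dimension). We extract it with a version of Alinhac's ghost weight \cite{Al}, built from the rough wave itself.

In the last section we prove that the Gibbs measure is mixing, hence ergodic (Theorem \ref{mix}). It is enough that one linear combination of the $\alpha_j$ be continuous and nonzero, or bounded and nonzero almost everywhere. Thus a single reservoir suffices, and its coupling may be symmetric or supported in a short arc. In the ergodic theorems for wave equations that we know, such as \cite{To,LL}, the damping has infinite rank. Here both damping and noise have rank $K$. The proof starts from Foguel's argument for contractions \cite{Fo} and continues with Lie brackets, in the spirit of H\"ormander's condition and of the saturation method \cite{AS}. The bracket in Lemma \ref{brackets}(i) is the symmetric product of \cite{LM}; compare \cite{DN}. We also use the sidewise solution of the wave equation, familiar in control theory \cite{Zu}.

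\subsection{Notation}

We write $u=(\phi,\pi)$, $\uvec=(u,r)$, $B=(1-\partial_x^2)^{1/2}$ and
\[
\cH^s=H^s\times H^{s-1},\qquad \cX=L^3\times W^{-1,3}.
\]
The norm of $\uvec$ is that of $u$ plus $|r|$. We use the embeddings $H^{1/6}\subset L^3$, $H^{1/3}\subset L^6$, $\cH^{1/6}\subset\cX$, $L^1\subset W^{-1,3}$, and $L^1\subset H^{s-1}$ for $s<1/2$. The projections $P_{\le N}$ and $P_{>N}$ are onto the Fourier modes $|k|\le N$ and $|k|>N$. The averages $A_tF(x)=\frac12\int_{x-t}^{x+t}F$ satisfy
\begin{equation}\label{avg}
\|A_tF\|_p\le|t|\,\|F\|_p,\qquad \|A_tF\|_\infty\le(1+|t|)\|F\|_1 .
\end{equation}
The massless free wave with data $u_0=(\phi_0,\pi_0)\in\cH^0$ is
\[
\phi^{\rm free}(t,x)=c_0+c_1t+f_+(x+t)+f_-(x-t),
\]
where the $f_\pm$ have mean zero. The norm of $u_0$ in $\cH^s$, or in $\cX$, is equivalent to $|c_0|+|c_1|$ plus the norms of $f_\pm$ in $H^s$, or in $L^3$.

The pairing $\ip\alpha\pi$ need not exist at a fixed time. To remove it, let $y(t)=\int_0^te^{-(t-t')}\sqrt{2T}\,d\omega(t')$ and write the last equation of \eqref{sys} as
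\begin{equation}\label{req}
r=q+\ip\alpha\phi+y,\qquad \dot q=-q-\ip\alpha\phi,\qquad q(0)=r_0-\ip\alpha{\phi_0}.
\end{equation}
A \emph{solution} on $[0,t_0]$ is a function $\phi\in L^3([0,t_0]\times\bT)$ such that, with $r$ given by \eqref{req},
\begin{equation}\label{duh}
\phi(t)=\phi^{\rm free}(t)-\int_0^tA_{t-t'}\big(\phi+\mu\phi^3+r\cdot\alpha\big)(t')\,dt' .
\end{equation}
The integrability condition only says that $\phi^3$ makes sense as a distribution.

In Sections 2 and 3, $y$ is any continuous path with $y(0)=0$, and $\mu$ may be any bounded measurable function $\mu(x)\ge0$. We need this generality in Section 4. Constants in these two sections depend only on $\|\alpha\|_2$, $\|\mu\|_\infty$ and the Sobolev exponent.

\section{Estimates for Free and Forced Waves}

We begin with two linear facts. Put $\Lambda=\partial_x^{-1}P_{>N}$ for $N\ge1$.

\begin{lemma}\label{lin}
(a) For $u_0\in\cH^0$ and $t_0>0$, the free wave is in $L^3([0,t_0]\times\bT)$ if and only if $u_0\in\cX$.

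(b) For $p=2,3$ and $0\le\sigma<1/2$,
\[
\|\Lambda G\|_p\le CN^{-1/p}\|G\|_1,\quad \|\Lambda G\|_{H^\sigma}\le CN^{\sigma-1/2}\|G\|_1,\quad \|P_{\le N}G\|_2\le CN^{1/2}\|G\|_1 .
\]
\end{lemma}

\begin{proof}
Sufficiency in (a) is clear. For necessity, use the coordinates $x+t$ and $x-t$. Every point has a neighborhood $I$ such that the strip contains a rectangle $I\times I'$. If $f_+(\xi)+f_-(\xi')$ is in $L^3(I\times I')$, averaging over $\xi'$ gives $f_+\in L^3(I)$. The same holds for $f_-$. Part (b) follows from $|\hat G(k)|\le C\|G\|_1$ and the Hausdorff--Young inequality.
\end{proof}

The next lemma controls the potential energy along characteristics.

\begin{lemma}\label{ghost}
Let $(v,v_t)\in C([0,t_0];\cH^1)$ solve $v_{tt}+B^2v+\mu v^3=F\in L^1_tL^2_x$, and put
\[
e=\tfrac12(v_t^2+v_x^2+v^2)+\tfrac14\mu v^4 .
\]
Let $\rho_\pm\ge0$ satisfy $\int_\bT\rho_\pm\le\eta\le1/4$. There is a continuous weight $w(t,x)$ with $|w-1|\le2\eta$ such that, for $t\le t_0$,
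\begin{multline*}
\int we(t)\,dx+\frac14\int_0^t\!\!\int\big(\rho_+(x+t')+\rho_-(x-t')\big)\mu v^4\,dx\,dt'\\
\le\int we(0)\,dx+\int_0^t\!\!\int(\eta e+wv_tF)\,dx\,dt' .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\bar\rho_\pm$ be the mean of $\rho_\pm$, let $\chi_\pm(x)=\int_0^x(\rho_\pm-\bar\rho_\pm)$, and set
\[
w=1-\chi_+(x+t)+\chi_-(x-t).
\]
The $\chi_\pm$ are periodic and $|\chi_\pm|\le\eta$. Mollifying the equation in $x$ shows that $\partial_te=\partial_x(v_tv_x)+v_tF$ in the sense of distributions. For smooth $\rho_\pm$ this gives
\[
\frac d{dt}\int we=-\int\chi_+'(x+t)(e-v_tv_x)-\int\chi_-'(x-t)(e+v_tv_x)+\int wv_tF .
\]
The claim follows from $\frac14\mu v^4\le e\pm v_tv_x\le2e$ and $2(\bar\rho_++\bar\rho_-)\le\eta$. In general, approximate $\rho_\pm$ in $L^1$. The weights converge uniformly, and $v$ is bounded.
\end{proof}

\section{Estimates for Rough Nonlinear Waves}

\subsection{Local Existence and Non-existence}

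\begin{prop}\label{local}
(a) If $u_0\in\cH^0\setminus\cX$, there is no solution on any interval $[0,t_0]$.

(b) Let ${\cal B}$ be $\cX$, or $\cH^s$ with $1/6\le s\le1$. For $u_0\in{\cal B}$ there is a solution $\uvec\in C([0,t_*);{\cal B}\times\bR^K)$, whose norm is unbounded if $t_*<\infty$. Any solution with the same data agrees with it where both are defined.
\end{prop}

\begin{proof}
For any solution, $\phi+\mu\phi^3+r\cdot\alpha$ is integrable in $(t,x)$. By \eqref{avg}, $\phi-\phi^{\rm free}$ is bounded. Lemma \ref{lin}(a) now gives $u_0\in\cX$, which proves (a). Since $L^1\subset W^{-1,3}$, \eqref{duh} also shows that $u$ is continuous in $\cX$.

The free wave group is strongly continuous on ${\cal B}$. The map $u\mapsto(0,\mu\phi^3)$ is Lipschitz on bounded subsets of ${\cal B}$: use $\phi^3\in L^1$ for $\cX$ and for $s\le1/3$, and $\phi^3\in L^2$ for $s\ge1/3$. The other terms in the equations for $(u,q)$ are bounded and affine. The contraction principle gives existence and the blow-up criterion, and Gronwall's inequality in $\cX$ gives uniqueness.
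\end{proof}

\subsection{Global Existence}

Set $y^*(t)=\sup_{t'\le t}|y(t')|+\int_0^t|y|$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $(u_0,r_0)\in\cH^0\times\bR^K$.

(a) A solution exists on some time interval if and only if $u_0\in\cX$. In that case it is unique, global, and continuous with values in $\cX\times\bR^K$.

(b) If $u_0\in\cH^s$ with $1/6\le s\le1$, the solution is continuous in $\cH^s\times\bR^K$. With $\beta=1+\|\uvec(0)\|_{\cH^s}$,
\begin{equation}\label{poly}
\sup_{t'\le t}\|\uvec(t')\|_{\cH^s}\le C\Big(\beta^2+\beta^{1/s}(1+t)^{(1-s)/s}+y^*(t)\Big),\qquad t\ge0 .
\end{equation}
In both cases, on each finite time interval the solution is bounded and Lipschitz on bounded sets of data and paths $y$.
\end{theorem}

\noindent{\em Remarks}: For $s<1/6$ we have $H^s\not\subset L^3$, so some data in $\cH^s$ have no solution at all. For the Ornstein--Uhlenbeck process $y$, the variable $y^*(t)$ has Gaussian tails and expectation $O(1+t)$. The solution is a continuous non-anticipating function of $\omega$, hence a strong solution and a Feller Markov process. The case $\alpha=0$ is the deterministic equation.

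\medskip
The theorem rests on the following decomposition.

\begin{prop}\label{split}
Let $\uvec$ be a solution on $[0,t_0]$, with
\[
u_0=v_0+(f_++f_-,\,f_+'-f_-'),\qquad v_0\in\cH^1,
\]
where the $f_\pm$ have mean zero, $\|f_\pm\|_3\le\epsilon$ and $\|f_\pm\|_2\le\delta$ for some $\epsilon,\delta>0$. Suppose that $N\ge1$ satisfies
\begin{equation}\label{small}
t_0\epsilon^2\le cN^{1/3},\qquad t_0\epsilon^3\le c\,\delta N^{1/2},
\end{equation}
with $c$ a small constant. Then $\phi=v+z$, where $z=z_++z_-$,
\begin{equation}\label{zeq}
z_\pm(t,x)=f_\pm(x\pm t)\mp\frac12\int_0^t\Lambda G\big(t',x\pm(t-t')\big)\,dt',
\end{equation}
$|G|\le C|z|^3$, $\|z_\pm\|_3\le2\epsilon$ and $\|z_\pm\|_2\le2\delta$. Moreover $(v,v_t)\in C([0,t_0];\cH^1)$, with initial value $v_0$. With $e$ as in Lemma \ref{ghost} and $\tilde r=r-y-\ip\alpha z$, the energy $\cE=\int e\,dx+\frac12|\tilde r|^2$ satisfies
\begin{equation}\label{Ebound}
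\cE(t)^{1/2}\le Ce^{C(\delta+\delta^2)t}\Big(\cE(0)^{1/2}+t\delta+tN^{1/2}\epsilon^3+\int_0^t|y|\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{The rough part.} For real $v,z$, let $[v]_z$ be the point of $[-|z|,|z|]$ closest to $v$, and put $\Gamma(v,z)=z^3+3z^2[v]_z$. Then
\begin{gather}
|\Gamma(v,z)|\le4|z|^3,\qquad |(v+z)^3-v^3-\Gamma(v,z)|\le6|z|v^2,\label{Gam}\\
|\Gamma(v,z)-\Gamma(v',z')|\le C(|z|+|z'|)^2(|v-v'|+|z-z'|).\nonumber
\end{gather}
The second inequality holds because its left side is $|3zv^2+3z^2(v-[v]_z)|$, and $v-[v]_z$ vanishes unless $|z|<|v|$.

Regard $\phi$ as given, and \eqref{zeq} with $G=\mu\Gamma(\phi-z,z)$ as an equation for $z$. On the ball of radius $4\epsilon$ in $C([0,t_0];L^3)$, Lemma \ref{lin}(b) bounds the integrals by $Ct_0N^{-1/3}\epsilon^3$ and their Lipschitz constant by $Ct_0N^{-1/3}\epsilon^2$. Neither bound involves $\phi$. By \eqref{small} there is a fixed point, with $\|z_\pm\|_3\le2\epsilon$. It satisfies
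\[
z_t=\partial_x(z_+-z_-),\qquad z_{tt}-z_{xx}=-P_{>N}G .
\]
Furthermore $|z_\pm(t,x)|\le F_\pm(x\pm t)$ on the whole interval, where
\[
F_\pm(\xi)=|f_\pm(\xi)|+\frac12\int_0^{t_0}|\Lambda G(t',\xi\mp t')|\,dt',\qquad
\|F_\pm\|_2\le\delta+Ct_0N^{-1/2}\epsilon^3\le2\delta .
\]

\emph{The remainder.} Let $v=\phi-z$ and $Q=\mu(\phi^3-v^3)-G$. By \eqref{Gam}, $|Q|\le6\mu|z|v^2$. The equations become
\begin{equation}\label{veq}
\begin{aligned}
v_{tt}+B^2v+\mu v^3&=-Q-P_{\le N}G-z-\alpha\cdot\big(\tilde r+y+\ip\alpha z\big),\\
\partial_t\tilde r&=-\tilde r-\ip\alpha z+\ip\alpha{v_t}.
\end{aligned}
\end{equation}
A priori $v_{tt}-v_{xx}$ is bounded in $L^1_x$, and $v_0\in\cH^1$. By \eqref{avg}, $v$ is bounded. Then $v_{tt}-v_{xx}$ is bounded in $L^2_x$, and so $(v,v_t)$ is continuous in $\cH^1$.

\emph{The energy.} Put $\lambda=\delta+\delta^2$ and $\kappa=1/(16\lambda)$. Apply Lemma \ref{ghost} with $\rho_\pm=\kappa F_\pm^2$ and $\eta=4\kappa\delta^2\le\min(1/4,\lambda)$. Since $z^2\le2F_+^2(x+t)+2F_-^2(x-t)$, the flux term is at least $\frac\kappa8\iint\mu z^2v^4$. It absorbs the first term on the right of
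\[
|wv_tQ|\le9\mu|v_t||z|v^2\le\frac\kappa8\,\mu z^2v^4+C\lambda v_t^2 .
\]
Now add the equation for $\frac12|\tilde r|^2$. The two coupling terms combine to $\tilde r\cdot\int(1-w)\alpha v_t$, which is at most $C\lambda\cE$. Also $\|z\|_2\le4\delta$ and $\|P_{\le N}G\|_2\le CN^{1/2}\epsilon^3$. Because $\frac12\le w\le\frac32$, we obtain
\[
\cE(t)\le3\cE(0)+C\int_0^t\Big(\lambda\cE+\big(\delta+N^{1/2}\epsilon^3+|y|\big)\cE^{1/2}\Big)dt' .
\]
Gronwall's inequality gives \eqref{Ebound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), take $v_0=(c_0,c_1)$ and $\epsilon=\delta=C(1+\|u_0\|_\cX)$. Given $t_1<\infty$, choose $N$ so large that \eqref{small} holds for all $t_0\le t_1$. Proposition \ref{split} bounds $\|\uvec\|_\cX$ up to time $\min(t_*,t_1)$, uniformly on bounded sets of data and paths. Proposition \ref{local} then gives (a).

For (b), let $t_0<t_*$, where $t_*$ is the existence time in $\cH^s$. Take $v_0=P_{\le N}u_0$ and
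\[
\delta=C_0\beta N^{-s},\qquad \epsilon=N^{1/6}\delta .
\]
For $C_0$ large these bound $\|f_\pm\|_2$ and $\|f_\pm\|_3$, by Sobolev's inequality. Choose $N\ge1$ so that $\delta=c'/(1+t_0)$, with $c'$ small. Both conditions in \eqref{small} reduce to $t_0\delta^2\le c$, so they hold. The exponential in \eqref{Ebound} is bounded, and $t_0N^{1/2}\epsilon^3=t_0N\delta^3\le N\delta$. Since $\beta\le CN^s$,
\[
\|P_{\le N}\phi_0\|_4^2\le C\beta^2\max(1,N^{1/2-2s})\le C(\beta^2+\beta N^{1-s}).
\]
Hence
\[
\cE(t)^{1/2}\le C\big(\beta^2+\beta N^{1-s}+y^*(t_0)\big),\qquad
\beta N^{1-s}=C\beta^{1/s}(1+t_0)^{(1-s)/s}.
\]

It remains to bound $z_\pm$ in $H^s$. For $0\le\sigma<1/2$, Lemma \ref{lin}(b) gives
\[
\|z_\pm\|_{H^\sigma}\le\|f_\pm\|_{H^\sigma}+Ct_0N^{\sigma-1/2}\epsilon^3\le\|f_\pm\|_{H^\sigma}+CN^\sigma\delta .
\]
If $s<1/2$, the choice $\sigma=s$ gives $\|z_\pm\|_{H^s}\le C\beta$. If $s\ge1/2$, the choice $\sigma=1/3$ gives $\|z\|_6\le CN^{1/3}\delta$. Then $\|\Lambda G\|_{H^s}\le CN^{s-1}\|G\|_2\le CN^s\delta^3$, and \eqref{zeq} again gives $\|z_\pm\|_{H^s}\le C\beta$. This proves \eqref{poly}, and with it $t_*=\infty$. The Lipschitz bounds follow from the a priori bounds and Gronwall's inequality.
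\end{proof}

\section{Mixing of the Equilibrium Measure}

From now on $\mu>0$ is a constant and the temperatures are equal. Rescaling $\uvec$ and $\mu$, we may take $T=1$. Let $\gamma$ be the centered Gaussian measure with Cameron--Martin space $\cH=\cH^1$, normed by $\|B\phi\|_2^2+\|\pi\|_2^2$. It is carried by $\cH^s$ for every $s<1/2$. For a measurable function $0\le m(x)\le\mu$, let
\[
U_m=\frac14\int m\phi^4\,dx,\qquad d\nu_m={\rm const}\cdot e^{-U_m}d\gamma .
\]
Put $\nu=\nu_\mu$. The Gibbs measure $\bar\nu$ is the product of $\nu$ and the standard Gaussian in $r$. The semigroup of \eqref{sys} is $S^tf(\uvec)=E_\uvec[f(\uvec(t))]$.

\begin{theorem}\label{mix}
Suppose that some linear combination $a$ of $\alpha_1,\dots,\alpha_K$ is either
\begin{itemize}
\item[(A)] bounded and nonzero almost everywhere, or
\item[(B)] continuous and not identically zero.
\end{itemize}
Then for all $f\in L^\infty(\bar\nu)$ and $f_1\in L^1(\bar\nu)$,
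\[
\lim_{t\to\infty}\int f_1\,S^tf\,d\bar\nu=\int f_1\,d\bar\nu\int f\,d\bar\nu .
\]
\end{theorem}

\noindent{\em Remarks}: Thus $\bar\nu$ is ergodic, and every initial law absolutely continuous with respect to $\bar\nu$ converges to it on each Borel set. The hypothesis holds for every nonzero $\alpha\in H^\sigma$ with $\sigma>1/2$. The nonlinearity is essential: for $\mu=0$ and $K=1$, one real mode of each wave number $k\ge1$ is decoupled from the reservoir.

\medskip
We shall show that every weak limit point of $S^tf$ has derivative zero along a Lie algebra of vector fields, and that this algebra contains a dense set of constant fields.

Let $\Phi^m_t$, $t\in\bR$, be the flow of $\phi_{tt}+B^2\phi+m\phi^3=0$. It is global by Theorem \ref{main} and time reversal. Write $\Phi_t=\Phi^\mu_t$, $R_t=\Phi^0_t$ and $Z_m=(0,-m\phi^3)$. A \emph{cylinder function} is a $C_c^\infty$ function of $P_{\le M}u$ for some $M$. For such a function put ${\cal A}\varphi=\partial_t(\varphi\circ R_t)|_{t=0}$. For $h\in L^2$, $\ip h\pi$ denotes the Wiener integral, and $Y\varphi$ is the derivative of $\varphi$ along $Y$.

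\subsection{Weak Limit Points}

Let $\Theta$ denote composition with $\pi\mapsto-\pi$. The invariance statement below is due to \cite{RT} for slightly smoother $\alpha$; for the isolated equation see \cite{MV}.

\begin{lemma}\label{rev}
The measure $\bar\nu$ is invariant, and the adjoint of $S^t$ in $L^2(\bar\nu)$ is $\Theta S^t\Theta$.
\end{lemma}

\begin{proof}
Replace $\alpha$ by $P_{\le M}\alpha$ and $\phi^3$ by $P_{\le M}(P_{\le M}\phi)^3$. The high modes then follow $R_t$, and the low modes and $r$ form a non-exploding diffusion in finite dimensions. Its generator is the Ornstein--Uhlenbeck operator in $r$, plus a divergence-free vector field which conserves the energy and is odd under $\Theta$. So the truncated semigroup and Gibbs measure satisfy
\[
\int f_1\,S_M^tf_2\,d\bar\nu_M=\int\Theta f_2\,S_M^t\Theta f_1\,d\bar\nu_M
\]
for bounded continuous $f_1,f_2$ on $\cH^{1/3}\times\bR^K$.

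In the variables $(u,q)$, the truncated perturbations of the linear flow converge pointwise and are Lipschitz on bounded sets, uniformly in $M$. The limiting solution is global. Gronwall's inequality therefore gives pathwise convergence on every finite time interval. The densities $e^{-U_\mu(P_{\le M}\phi)}\le1$ converge pointwise, so the identity passes to the limit. Taking $f_1=1$ gives invariance.
\end{proof}

Fix $f\in L^\infty(\bar\nu)$, and let $\Omega$ be the set of weak limit points of $S^tf$ in $L^2(\bar\nu)$ as $t\to\infty$. Its elements are bounded and have the same mean as $f$. To prove Theorem \ref{mix} it suffices to show that they are constant.

\begin{lemma}\label{omega}
We have $S^t\Omega=\Omega$, and each $g\in\Omega$ is independent of $r$. With $g_t=S^tg$, every cylinder function $\varphi$ satisfies
\begin{gather}
\int g\,\big(\ip{\alpha_j}\pi\varphi-(0,\alpha_j)\varphi\big)\,d\nu=0,\label{shift}\\
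\frac d{dt}\int g_t\varphi\,d\nu=-\int g_t\,({\cal A}\varphi+Z_\mu\varphi)\,d\nu .\label{liou}
\end{gather}
These identities also hold for $g=1$.
\end{lemma}

\begin{proof}
Weak compactness gives $S^t\Omega=\Omega$. The operator $1-(S^t)^*S^t$ is nonnegative, and its quadratic form at $S^\tau f$ is $\|S^\tau f\|^2-\|S^{\tau+t}f\|^2$. This tends to zero as $\tau\to\infty$, so $(S^t)^*S^tg=g$.

Let $\psi$ be a cylinder function times a polynomial in $r$. For the stationary process,
\[
\ip\alpha{\phi(t)}-\ip\alpha{\phi(0)}=\int_0^t\ip\alpha\pi\,dt',
\]
as one sees by approximating $\alpha$ in $L^2$. By It\^o's formula and Lemma \ref{rev}, the $L^2$ derivatives at $t=0$ of $S^t\psi$ and $(S^t)^*\psi$ are $({\cal O}+{\cal I})\psi$ and $({\cal O}-{\cal I})\psi$, where
\[
{\cal O}=\Delta_r-r\cdot\nabla_r,\qquad
{\cal I}={\cal A}+Z_\mu-\sum_jr_j\,(0,\alpha_j)+\ip\alpha\pi\cdot\nabla_r .
\]
Now
\[
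\ip{S^tg}{S^t\psi-\psi}+\ip g{(S^t)^*\psi-\psi}=0 .
\]
Dividing by $t$ and letting $t\to0$ gives $\ip g{{\cal O}\psi}=0$. Taking Hermite polynomials in $r$, we see that $g$ does not depend on $r$. Neither does $g_t\in\Omega$. Finally $\frac d{dt}\ip{g_t}\psi=\ip{g_t}{({\cal O}-{\cal I})\psi}$. The choices $\psi=r_j\varphi$ and $\psi=\varphi$ give \eqref{shift} and \eqref{liou}, and this step applies equally to $g=1$.
\end{proof}

\subsection{Vector Fields which Annihilate the Limit Points}

We use the Gaussian Sobolev spaces $\bD^{k,2}$ of $\gamma$ and the following standard facts \cite[Chapter 1]{Nu}. Cylinder functions are dense in $\bD^{1,2}$. The divergence, defined as the adjoint of the $\cH$-gradient, is local. It is bounded from $\bD^{1,2}(\cH)$ to $L^2$ and from $\bD^{2,2}(\cH)$ to $\bD^{1,2}$. We write $Y^\dagger\varphi$ for the divergence of $\varphi Y$, so that $Y^\dagger$ is the adjoint of $Y$ with respect to $\gamma$. In particular
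\begin{equation}\label{kickdiv}
(0,p(\phi))^\dagger\varphi=\ip{p(\phi)}\pi\,\varphi-(0,p(\phi))\varphi .
\end{equation}

Call a map \emph{regular} if, for some $s\in[1/3,1/2)$, it is smooth on $\cH^s$ and it and each of its derivatives are bounded on bounded sets. A \emph{field} is a regular map into $\cH$. A \emph{test function} is a regular real function with bounded support in $\cH^s$. The embedding $\cH\subset\cH^s$ is Hilbert--Schmidt, so a field times a test function lies in every $\bD^{k,2}(\cH)$.

Polynomials in $\phi$ with bounded coefficients are regular maps into $L^6$, for $s$ close to $1/2$. In particular $Z_m$ is a field. Theorem \ref{main} and Gronwall's inequality for the variational equations show that $\Phi^m_t-R_t$ is a field, with bounds locally uniform in $t$. Hence the pull-back
\[
(\Phi^m_t)^*Y=(D\Phi^m_t)^{-1}\,Y\circ\Phi^m_t
\]
of a field is a field.

Let $\cM$ be the set of fields $Y$ such that
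\begin{equation}\label{Mdef}
\int g\,Y^\dagger\varphi\,d\gamma=0\qquad\text{for all $g\in\Omega$ and all test functions $\varphi$.}
\end{equation}
Approximate by cylinder functions, and use smooth cut-offs $\chi(\|u\|_{\cH^s}^2/n)$. This shows that \eqref{Mdef} extends to all $\varphi\in\bD^{1,2}$ which vanish outside a bounded set, and that the definition does not change when $s$ is increased. Let
\[
V=\{h\in L^2:(0,h)\in\cM\}.
\]
The identity \eqref{shift} extends to $\varphi\in\bD^{1,2}$. Applied to $e^{U_\mu}$ times a test function, it says that $\alpha_j\in V$.

\begin{lemma}\label{M}
(a) $\cM$ is closed under sums, under multiplication by regular functions, and under the bracket $[Y,Z]=DZ\cdot Y-DY\cdot Z$.

(b) Suppose $Y_n\in\cM$ converge pointwise on $\cH^s$ to a field $Y$, and $Y_n,DY_n$ are bounded on bounded sets uniformly in $n$. Then $Y\in\cM$.

(c) If $0\le m\le\mu$ and $(0,(\mu-m)\phi^3)\in\cM$, then $(\Phi^m_t)^*\cM=\cM$ for all real $t$. In particular this holds for $m=\mu$.

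(d) Let $(0,p_n(\phi))\in\cM$, $n\ge1$, with $p_n$ continuous polynomial maps into $L^2$. If $h$ lies in the closed span of the $p_n(\phi)$ for almost every $\phi$, then $h\in V$.
\end{lemma}

\begin{proof}
(a) Only the bracket needs comment. We have $[Y,Z]^\dagger\varphi=Z^\dagger Y^\dagger\varphi-Y^\dagger Z^\dagger\varphi$. Both $Y^\dagger\varphi$ and $Z^\dagger\varphi$ are in $\bD^{1,2}$ and vanish outside a bounded set, so \eqref{Mdef} applies.

(b) The sequence $\varphi Y_n$ is bounded in $\bD^{1,2}(\cH)$ and converges in $L^2$. Hence $Y_n^\dagger\varphi\to Y^\dagger\varphi$ weakly in $L^2$.

(c) By \eqref{liou},
\[
\int g_t\,\varphi\circ R_t\,d\nu-\int g\varphi\,d\nu=-\int_0^t\!\!\int g_\tau\,Z_\mu(\varphi\circ R_\tau)\,d\nu\,d\tau
\]
for cylinder functions, and by density for $\varphi\in\bD^{1,2}$. Suppose $t\mapsto\psi_t\circ R_{-t}$ is $C^1$ into $L^2(\gamma)$ and continuous into $\bD^{1,2}$. The product rule then gives
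\begin{equation}\label{prod}
\frac d{dt}\int g_t\psi_t\,d\nu=\int g_t\,(\dot\psi_t-Z_\mu\psi_t)\,d\nu,\qquad
\dot\psi_t=\partial_\tau\big(\psi_{t+\tau}\circ R_{-\tau}\big)\big|_{\tau=0}.
\end{equation}
Take $\psi_t=e^W\,\varphi\circ\Phi^m_t$, with $\varphi$ a test function and $W=U_\mu-U_m$. Duhamel's formula gives $\Phi^m_\tau R_{-\tau}u=u+\tau Z_m(u)+o(\tau)$ in $\cH$. Approximating $W$ by $W(P_{\le M}\phi)$ shows that $W\circ R_{-\tau}$ is $C^1$ in every $L^p(\gamma)$, $p<\infty$, with derivative $-\ip{(\mu-m)\phi^3}\pi$ at $\tau=0$. Also $W$ is bounded on the support of $\varphi\circ\Phi^m_t$. So \eqref{prod} applies, and by \eqref{kickdiv}
\[
\dot\psi_t-Z_\mu\psi_t=-Y_0^\dagger\psi_t,\qquad Y_0=(0,(\mu-m)\phi^3).
\]
Since $Y_0\in\cM$ and $Y_0U_\mu=0$, the right side of \eqref{prod} vanishes. Thus $\int g_t\,\varphi\circ\Phi^m_t\,d\nu_m$ is constant in $t$.

The same computation with $g=1$ shows that $\Phi^m_t$ preserves $\nu_m$. It follows that $g_t=g\circ\Phi^m_t$, and so $\Omega\circ\Phi^m_t=\Omega$ for all real $t$.

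Let $Y^\ddagger\varphi=e^{U_m}Y^\dagger(e^{-U_m}\varphi)$ be the adjoint of $Y$ with respect to $\nu_m$. The condition \eqref{Mdef} is equivalent to $\int g\,Y^\ddagger\varphi\,d\nu_m=0$. For $\Phi=\Phi^m_t$, the chain rule and invariance give $(\Phi^*Y)^\ddagger(\varphi\circ\Phi)=(Y^\ddagger\varphi)\circ\Phi$. Integration against $g\circ\Phi$ proves (c).

(d) Fix $g$. For a cylinder function $\varphi$ of $\pi$ alone, define a bounded linear functional on $L^2$ by
\[
\ell_\phi(k)=\int g(\phi,\pi)\big(\ip k\pi\varphi-(0,k)\varphi\big)\,d\gamma(\pi).
\]
Since $p_n$ has polynomial growth, we may remove the cut-off in \eqref{Mdef} and test with $c(\phi)\varphi(\pi)$, where $c$ is a cylinder function of $\phi$ alone. This gives $\int c(\phi)\ell_\phi(p_n(\phi))\,d\gamma(\phi)=0$. So for almost every $\phi$ the functional $\ell_\phi$ vanishes on all the $p_n(\phi)$, and hence on $h$. Integrate against $c(\phi)$, and use that the products $c\varphi$ span a dense subspace of $\bD^{1,2}$.
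\end{proof}

By (b), $V$ is closed, and $\cM$ is closed under the integrals over a time parameter which occur below.

\subsection{Short-time Brackets}

Let $\cP$ be the space of polynomials $p=\sum_jb_j(x)\phi^j$, $b_j\in L^\infty$, such that $(0,p)\in\cM$. A prime denotes $\partial_\phi$. By Lemma \ref{M}(b), $\cP$ is closed under bounded almost everywhere convergence of the coefficients, at fixed degree.

\begin{lemma}\label{brackets}
(i) If $p_1,p_2\in\cP$, then $(p_1p_2)'\in\cP$.

(ii) If $h\in V\cap L^\infty$, then $h^2\phi\in\cP$.

(iii) Let $h\in V\cap L^\infty$ and $b\phi\in\cP$, with $b=1$ almost everywhere on a neighborhood of the support of $h$. Then $h\phi^2\in\cP$.
\end{lemma}

\begin{proof}
In this proof, $O(t^k)$ denotes a term which, together with its first derivative in $u$, is at most $C|t|^k$ on bounded sets. We write $o(t^k)$ if in addition its quotient by $t^k$ tends to zero for each $u$. These are the conditions needed in Lemma \ref{M}(b).

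Let $\phi(\tau)$ be the field of $\Phi_\tau u$. Then $J_\tau=D\Phi_\tau(u)$ is the propagator of
\[
{\cal L}=\partial_\tau^2+B^2+3\mu\phi(\tau)^2 ,
\]
and $J_\tau^{-1}\to1$ strongly on $\cH$ as $\tau\to0$. Put $Y_i=(0,p_i)$. Let $\psi_1$ solve ${\cal L}\psi=0$ with data $Y_1(u)$ at time $0$, and let $\psi_2$ solve it with data $Y_2(\Phi_tu)$ at time $t$. Then $\Phi_t^*Y_2=(\psi_2,\partial_\tau\psi_2)(0)$. Differentiating the equation for $\psi_2$ in the direction $Y_1$ gives
\begin{equation}\label{br}
[Y_1,\Phi_t^*Y_2]=J_t^{-1}\big(0,p_2'(\phi(t))\psi_1(t)\big)-\big(0,p_1'(\phi)\psi_2(0)\big)+6\mu\int_0^tJ_\tau^{-1}\big(0,(\phi\psi_1\psi_2)(\tau)\big)d\tau .
\end{equation}
This field is in $\cM$.

The $\psi_i$ are $O(1)$ in $H^1\subset L^\infty$. By d'Alembert's formula and \eqref{avg}, $\psi_1(\tau)=A_\tau p_1+O(\tau^2)$ in $L^6$, and similarly for $\psi_2$. Hence, in $L^6$ and uniformly for $\tau$ between $0$ and $t$,
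\[
\psi_1(\tau)=\tau\,(p_1+o(1)),\qquad\psi_2(\tau)=(\tau-t)(p_2+o(1)).
\]
The last term of \eqref{br} is therefore
\begin{equation}\label{last}
-\mu t^3\,(0,\phi p_1p_2)+o(t^3).
\end{equation}
The first two terms add up to $t\,(0,(p_1p_2)')+o(t)$, which proves (i). If $p_1=p_2=h$ they vanish, and \eqref{last} proves (ii).

For (iii), take $p_1=b\phi$ and $p_2=h$. The first term of \eqref{br} vanishes. By finite speed of propagation, $b\psi_2(0)=\psi_2(0)$ for small $t$. Duhamel's formula gives, for small $t$ of either sign,
\begin{equation}\label{pull}
\begin{aligned}
\Phi_t^*Y_2&=R_{-t}(0,h)+\int_0^tR_{-\tau}\big(0,3\mu(\phi^2\psi_2)(\tau)\big)d\tau\\
&=R_{-t}(0,h)-\tfrac32\mu t^2(0,h\phi^2)+o(t^2).
\end{aligned}
\end{equation}
Here $R_{-\tau}(0,F)=(-B^{-1}\sin(\tau B)F,\cos(\tau B)F)$. The first component of the first line of \eqref{pull}, measured in $L^2$, gives
\[
-\psi_2(0)=B^{-1}\sin(tB)h-\tfrac12\mu t^3h\phi^2+o(t^3).
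\]
Integrating the second line gives
\[
\frac12\int_{-t}^t\Phi_\tau^*Y_2\,d\tau=\big(0,B^{-1}\sin(tB)h\big)-\tfrac12\mu t^3(0,h\phi^2)+o(t^3).
\]
The terms $B^{-1}\sin(tB)h$ cancel exactly, so no smoothness of $h$ is needed. By \eqref{last},
\[
[Y_1,\Phi_t^*Y_2]-\frac12\int_{-t}^t\Phi_\tau^*Y_2\,d\tau=-\mu t^3(0,h\phi^2)+o(t^3).
\]
The left side is in $\cM$, and (iii) follows.
\end{proof}

\begin{lemma}\label{powers}
Let $a\in V$ satisfy (A) or (B), and put $E=\{a\ne0\}$, $\sigma={\rm sgn}\,a$. Then
\[
\sigma^{j+1}\theta(|a|)\phi^j\in\cP\qquad\text{for all $j\ge0$ and $\theta\in C_c(0,\infty)$.}
\]
Also $1_E\phi\in\cP$ and $1_E\phi^3\in\cP$.
\end{lemma}

\begin{proof}
By (ii), $a^2\phi\in\cP$. Repeated use of (i) with $p_1=a^2\phi$ gives $a^{2n+1}\in\cP$ and $a^{2n+2}\phi\in\cP$ for all $n\ge0$. Weierstrass approximation gives the cases $j=0,1$, and letting $\theta\uparrow1$ gives $1_E\phi$.

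Under either hypothesis, $1_E=1$ almost everywhere near the support of $\sigma\theta(|a|)$. So (iii) gives the case $j=2$. To pass from $j$ to $j+1$, apply (i) with $p_1=\sigma\theta_1(|a|)\phi^2$, where $\theta_1=1$ on the support of $\theta$. Letting $\theta\uparrow1$ for $j=3$ gives $1_E\phi^3$.
\end{proof}

\subsection{Constancy of the Limit Points}

Let $a$ be as in Theorem \ref{mix}. By Lemmas \ref{powers} and \ref{M}(c),
\begin{equation}\label{off}
(\Phi^m_t)^*\cM=\cM\qquad\text{for }m=\mu(1-1_E).
\end{equation}
In other words, we may switch off the nonlinearity on $E$. We now show that $V=L^2$, distinguishing two cases.

\begin{lemma}\label{full}
If $E$ has full measure, then $V=L^2$.
\end{lemma}

\begin{proof}
Here $\Phi^m_t=R_t$, so $\cM$ contains
\[
R_t^*(0,\phi)=\big(-B^{-1}\sin(tB)\phi_t,\ \cos(tB)\phi_t\big),\qquad \phi_t=\cos(tB)\phi+B^{-1}\sin(tB)\pi .
\]
These linear fields are bounded from $\cH^s$ to $\cH$, uniformly in $t$. For $k\ge0$, let $\Pi_k$ be the projection onto the modes $\pm k$. Multiply by $\sin(2t\sqrt{1+k^2})$ and average over $|t|\le\tau$. As $\tau\to\infty$, the average converges to a nonzero multiple of
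\[
D_k=(\Pi_k\phi,-\Pi_k\pi),
\]
and so $D_k\in\cM$.

For a polynomial $W(\phi)$ with $L^2$-gradient $\nabla W$,
\[
[D_k,(0,\nabla W)]=(0,\nabla N_kW),\qquad N_kW=\ip{\Pi_k\phi}{\nabla W}.
\]
The operator $N_k$ multiplies each monomial by its degree in the modes $\pm k$. Apply $N_k$ to $\int\phi^2$, and apply $N_0N_kN_lN_{k+l}$, $1\le k<l$, to $\int\phi^4$. We find $(0,\nabla W)\in\cM$ for
\[
W=|\hat\phi_k|^2\quad(k\ge0),\qquad W=\hat\phi_0\,{\rm Re}\big(\hat\phi_k\hat\phi_l\overline{\hat\phi_{k+l}}\big)\quad(1\le k<l).
\]

Almost surely, all the numbers $\hat\phi_k$ and ${\rm Im}(\hat\phi_k\hat\phi_l\overline{\hat\phi_{k+l}})$ are nonzero, and $\phi\notin H^1$. Fix such a $\phi$, and let $h\in L^2$ be orthogonal to all these gradients. The first family gives $\hat h_0=0$ and $\hat h_k=ic_k\hat\phi_k$, with $c_k$ real. The second gives $c_{k+l}=c_k+c_l$ for $1\le k<l$. Comparing $c_5=c_1+c_4$ with $c_5=c_2+c_3$ shows that $c_2=2c_1$, and then $c_k=kc_1$ for all $k$. Thus $h=c_1\phi_x$, which forces $h=0$. Lemma \ref{M}(d) completes the proof.
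\end{proof}

\begin{lemma}\label{partial}
If $E$ does not have full measure, then $V=L^2$.
\end{lemma}

\begin{proof}
In this case $a$ is continuous and $E$ is a proper open subset of $\bT$.

\emph{A smooth element of $V$.} Choose $h=\sigma\theta(|a|)\ne0$ as in Lemma \ref{powers}. For small $t$, $R_{-t}(0,h)$ is supported in $E$, where $m=0$. It therefore equals $(\Phi^m_t)^*(0,h)$, and belongs to $\cM$ by \eqref{off}. Integrating against a smooth even approximate identity $\rho$, we obtain
\[
a_1=\int\rho(t)\cos(tB)h\,dt\in V .
\]
This function is smooth, nonzero and supported in $E$. In particular $|a_1|$ is not constant.

\emph{An interval.} By Sard's theorem there is an open interval $J\subset(0,\infty)$ such that $|a_1|^{-1}(J)$ is a union of $n\ge1$ disjoint arcs $I_1,\dots,I_n$, each mapped diffeomorphically onto $J$. Let $x_i:J\to I_i$ be the inverse maps, and let $\sigma_i$ be the sign of $a_1$ on $I_i$.

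Apply Lemma \ref{powers} to $a_1$, with $j<n$ and with $\theta$ in a countable dense subset of $C_c(J)$. If $k\in L^2$ is orthogonal to the resulting functions, then for almost every $\xi\in J$
\[
\sum_{i=1}^n\big(\sigma_i\phi(x_i(\xi))\big)^j\,\sigma_i\,|x_i'(\xi)|\,k(x_i(\xi))=0,\qquad j=0,\dots,n-1 .
\]
For each $\xi$, the $\phi(x_i(\xi))$ form a nondegenerate Gaussian vector. By Fubini's theorem, for almost every $\phi$ the numbers $\sigma_i\phi(x_i(\xi))$ are distinct for almost every $\xi$. The Vandermonde determinant is then nonzero, and $k=0$ on $I_1$. Lemma \ref{M}(d) gives $L^2(I_1)\subset V$. After a rotation we may assume that $I_1\supset[0,d]$, with $d>0$.

\emph{The whole circle.} Put $\ell=2+2\pi+d$. For $F\in L^2([-\ell,\ell]\times\bT)$, define the field
\[
Y_F=\int J_t^{-1}(0,F(t))\,dt .
\]
If $F$ is supported in $x\in[0,d]$, then $Y_F\in\cM$. Indeed this holds for products $\rho(t)h(x)$ by Lemma \ref{M}(c), and in general by approximation. The same is true if $F=F(u)$ is a regular map into $L^2([-\ell,\ell]\times[0,d])$. To see this, expand $F(u)$ in an orthonormal basis and apply Lemma \ref{M}(a),(b) to the partial sums.

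Now let $F=\rho(t)h(x)$, with $\rho\in C_c^\infty(-1,1)$ and $h\in L^2$ arbitrary. Extend everything periodically in $x$, and solve
\[
{\cal L}w=F\quad\text{for }0\le x\le2\pi+d,\qquad w=w_x=0\quad\text{at }x=0,
\]
with $x$ as the evolution variable. The solution is supported in $|t|\le1+x$. The energy estimate reads
\[
\|(w,w_x)(\cdot,x)\|_{H^1_t\times L^2_t}\le C\int_0^x\Big(\|F\|_{L^2_t}+\|1+3\mu\phi^2\|_{L^2_t(-\ell,\ell)}\|w\|_{H^1_t}\Big)dx' .
\]
The map $u\mapsto\phi^2$ is regular into $L^2([-\ell,\ell]\times\bT)$. So iteration and Gronwall's inequality show that $w$ exists and is a regular function of $u$ in this energy norm.

Choose $\zeta\in C_c^\infty(0,2\pi+d)$ with $\zeta=1$ on $[d,2\pi]$ and $\zeta(x)+\zeta(x+2\pi)=1$ on $[0,d]$. Let $\tilde w$ and $F_1$ be the periodizations of $\zeta w$ and $2\zeta'w_x+\zeta''w$. Then ${\cal L}\tilde w=F-F_1$, and $F_1$ is supported in $x\in[0,d]$. Since $\tilde w$ has compact support in time, Duhamel's formula gives $Y_F=Y_{F_1}\in\cM$. As $\rho$ tends to the Dirac mass, $Y_F\to(0,h)$ in the sense of Lemma \ref{M}(b). Thus $h\in V$.
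\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
We have shown that $V=L^2$. If $h$ is a trigonometric polynomial, \eqref{pull} gives
\[
\Phi_t^*(0,h)-(0,h)=-t\,(h,0)+O(t^2),
\]
so $(h,0)\in\cM$ as well. Hence $\cM$ contains every constant field with finitely many Fourier modes. Removing the cut-off in \eqref{Mdef} and taking $\varphi$ to be a Hermite polynomial, we see that each $g\in\Omega$ is orthogonal in $L^2(\gamma)$ to all nonconstant Hermite polynomials. So $g$ is constant, and $S^tf\to\int f\,d\bar\nu$ weakly in $L^2(\bar\nu)$. Since $\|S^tf\|_\infty\le\|f\|_\infty$, the convergence extends to $f_1\in L^1(\bar\nu)$.
\end{proof}

\noindent{\em Remarks}: Uniqueness among all invariant measures fails in general. If $\alpha$ is even, the proof of Lemma \ref{rev} gives a second Gibbs measure, carried by the even fields. We have not proved mixing for every nonzero $\alpha\in L^2$; the indicator function of a proper arc, for example, satisfies neither (A) nor (B). The argument gives no rate of convergence, and it does not address the existence of a stationary state at unequal temperatures.

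\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Bo} J. Bourgain, \emph{Global Solutions of Nonlinear Schr\"odinger Equations}, AMS Colloquium Publications 46, 1999.

\bibitem{BT} N. Burq and N. Tzvetkov, Probabilistic well-posedness for the cubic wave equation, \emph{J. Eur. Math. Soc.} 16 (2014), 1--30.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

\bibitem{DN} A. Duca and V. Nersesyan, Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation, arXiv:2101.12103.

\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures, \emph{Commun. Math. Phys.} 201 (1999), 657--697.

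\bibitem{Fo} S. R. Foguel, Powers of a contraction in Hilbert space, \emph{Pacific J. Math.} 13 (1963), 551--562.

\bibitem{GT} G. Guadagni and L. E. Thomas, Perturbation theory for a non-equilibrium stationary state of a one-dimensional stochastic wave equation, arXiv:2204.07564.

\bibitem{LM} A. D. Lewis and R. M. Murray, Configuration controllability of simple mechanical control systems, \emph{SIAM J. Control Optim.} 35 (1997), 766--790.

\bibitem{LT} H. Lindblad and T. Tao, Asymptotic decay for a one-dimensional nonlinear wave equation, \emph{Anal. PDE} 5 (2012), 411--422.

\bibitem{LL} R. Liu and K. Lu, Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise, arXiv:2608.28459.

\bibitem{MV} H. P. McKean and K. L. Vaninsky, Statistical mechanics of nonlinear wave equations, in \emph{Trends and Perspectives in Applied Mathematics}, Springer, 1994.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

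\bibitem{RT} L. Rey-Bellet and L. E. Thomas, Low regularity solutions to a gently stochastic nonlinear wave equation in nonequilibrium statistical mechanics, \emph{Stochastic Process. Appl.} 115 (2005), 1041--1059.

\bibitem{To} L. Tolomeo, Unique ergodicity for a class of stochastic hyperbolic equations with additive space-time white noise, arXiv:1811.06294.

\bibitem{WT} Y. Wang and L. E. Thomas, Stationary state solutions for a gently stochastic nonlinear wave equation with ultraviolet cutoffs, arXiv:1005.1006.

\bibitem{Zu} E. Zuazua, Exact controllability for semilinear wave equations in one space dimension, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 109--129.

\end{thebibliography}

\end{document}
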